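\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\nr}{\mathrm{nr}}
\def\AA{\mathcal{A}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\title[Stable rationality of twists of~$\AA_2(3)$]{Stable rationality and rational covers of twists of the Siegel modular variety of genus $2$ and level $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
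Let $\rhobar: G_{\Q} \rightarrow \GSp_4(\F_3)$ have cyclotomic similitude character, and let $\AA_2(\rhobar)$ be the corresponding twist of $\AA_2(3)$. We prove that $\AA_2(\rhobar)$ is not stably rational, and has no rational cover of odd degree, as soon as inertia at one prime $p \equiv 1 \bmod 3$ acts through a group of even order not containing $-1$. This holds however small the image of $\rhobar$ is. Subject to a ramification condition of this kind, we compute the torsion order of $\AA_2(\rhobar)$ over $\Q(\sqrt{-3})$ for all $116$ classes of projective images. Some such condition is necessary: we give two representations of $G_{\Q}$ with the same image, only one of whose twists has a decomposition of the diagonal.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field and let
$$\rhobar: G_k \rightarrow \GSp_4(\F_3)$$
be a representation whose similitude character is the mod-$3$ cyclotomic character $\varepsilon$. Principally polarized abelian surfaces $A$ with a symplectic isomorphism $A[3] \simeq \rhobar$ are parametrized by a twist $\AA_2(\rhobar)$ of the Siegel threefold $\AA_2(3)$. The untwisted threefold is rational over $\Q$ \cite{BN}. Every twist has a \emph{rational cover}, that is, a dominant map $\PP^3 \dashrightarrow \AA_2(\rhobar)$ over $k$, of degree $6$ \cite[Prop.~10.2.3]{BCGP}. One would like to know when $\AA_2(\rhobar)$ is stably rational, and when the degree $6$ can be lowered.

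Write $E = \Q(\sqrt{-3})$, and let $H$ be the image of $G_{kE}$ in $G = \PSp_4(\F_3)$. Calegari and Chidambaram \cite{CC} used the Galois action on the Picard group to rule out rationality for $90$ of the $116$ conjugacy classes of subgroups $H$, and in particular, over $\Q$, whenever the image of $\rhobar$ has order greater than $96$. Their argument also rules out stable rationality. For ten classes, including $G$, it shows that the minimal degree of a rational cover is $6$. Cheltsov, Tschinkel, and Zhang \cite{CTZ} later studied the parallel question of linearizing the action of $H$ on $\AA_2(3)$ over an algebraically closed field, and answered it for all but four classes. Their additional tools, birational rigidity and Burnside invariants, are not stable invariants and do not bound the degree of a cover.

We write $H_n$ for the class numbered $n$ in the table of \cite[\S3]{CC}, and all inclusions are understood up to conjugacy. Thus $H_6$ is the group of order $3$ with $240$ conjugates, and $H_{10}$ is a certain Klein four-group. A \emph{reflection} is the image in $G$ of an involution of $\Sp_4(\F_3)$ other than $-1$; it generates $H_2$. Consider the following condition.
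\begin{itemize}
\item[(R)] There is a prime $\mathfrak{p}$ of $k$, of residue characteristic $p \equiv 1 \bmod 3$, such that the image in $G$ of the inertia group $I_{\mathfrak{p}}$ contains a reflection.
\end{itemize}
Since $\rhobar(I_{\mathfrak{p}})$ is cyclic, this says that it has even order and does not contain $-1$.

\begin{theorem} \label{theorem:main}
Suppose that $\rhobar$ satisfies \textup{(R)}, or that $H$ contains a quaternion group of order $8$. Then $\AA_2(\rhobar)$ is neither stably rational nor retract rational over $k$, and every rational cover has even degree. If moreover $H$ contains $H_6$, then the minimal degree of a rational cover is $6$.
\end{theorem}

This applies to $12$ of the $26$ classes for which \cite{CC} finds no obstruction, and gives minimal degree $6$ for $23$ new classes. For $3$ of the former and $4$ of the latter, no ramification condition is needed. Condition (R) is easy to meet. If two elliptic curves over $\Q$ have good reduction at a prime $p \equiv 1 \bmod 3$, then it holds for the $3$-torsion of the product of the first with the quadratic twist of the second by $p$.

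What we actually bound is the \emph{torsion order} $\tau(\rhobar)$ of a smooth projective model of $\AA_2(\rhobar)$. This is the least multiple of the diagonal which admits a decomposition in the Chow group (see \S\ref{sec:strategy}). It is $1$ for retract rational varieties and divides the degree of every rational cover, so that $\tau(\rhobar)$ divides $6$. Our second result computes it.

\begin{theorem} \label{theorem:torsion} \leavevmode
\begin{enumerate}
\item The integer $\tau(\rhobar)$ is divisible by $3$ if and only if $H$ contains $H_6$.
\item Suppose that $E \subset k$, and that either $H$ contains no reflection or $\rhobar$ satisfies \textup{(R)}. Then $\tau(\rhobar)$ is even if and only if $H$ contains $H_2$ or $H_{10}$.
\end{enumerate}
In the situation of \textup{(2)}, the diagonal therefore decomposes exactly when $H$ is one of the $14$ classes contained in
$$H_{24} \simeq C_9, \quad H_{39} \simeq C_3 \rtimes C_4, \quad H_{41} \simeq S_3 \times C_2, \quad \text{or} \quad H_{49} \simeq C_5 \rtimes C_4.$$
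\end{theorem}

It is natural to expect that (R) is an artifact, and that $\tau(\rhobar)$ is even whenever $H$ contains a reflection. This is false. For a squarefree integer $d$, let $\chi_d$ be the character of $\Q(\sqrt{d})$ and consider the orthogonal sum
$$\rhobar_d = (1 \oplus \varepsilon) \perp (\chi_d \oplus \chi_d \varepsilon).$$

\begin{theorem} \label{theorem:family} Let $k = \Q$.
\begin{enumerate}
\item If $d$ has a prime factor $p \equiv 1 \bmod 3$, then $\tau(\rhobar_d) = 2$, and the minimal degree of a rational cover of $\AA_2(\rhobar_d)$ is $2$.
\item We have $\tau(\rhobar_5) = 1$.
\item For every odd prime $p \equiv 2 \bmod 3$, the torsion order of $\AA_2(\rhobar_p)$ over the maximal unramified extension of $\Q_p$ is $1$.
\end{enumerate}
\end{theorem}

The representations $\rhobar_5$ and $\rhobar_7$ have the same image, of order $4$. Hence the torsion order is determined neither by the image nor by its action on the Picard group. For decomposition of the diagonal, this gives a negative answer to the analogue of a question which \cite{CC} raises for rationality. Part (3) shows that the local statement behind Theorem~\ref{theorem:main} fails at every prime $p \ge 5$ excluded from (R).

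These results fall short of a full classification of the stably rational twists. We do not decide stable rationality in general when $\tau(\rhobar) = 1$, for example for $\rhobar_5$, or when $H$ is $H_{25}$, $H_{39}$, or $H_{49}$. Nor do we determine the parity of $\tau(\rhobar)$ for every $\rhobar$ outside the scope of Theorem~\ref{theorem:torsion}(2).

The main observation is that, over $E$, the quadratic twist of $\AA_2(3)$ by a reflection is birational to
\begin{equation} \label{eq:Y}
Y_d: \quad x^2 - d y^2 = (u^3 - 1)(v^3 - 1).
\end{equation}
The behavior of $Y_d$ at a prime dividing $d$ is governed by the elliptic curve $w^2 = u^3 - 1$. Ordinary reduction produces an unramified cohomology class of degree three. Supersingular reduction produces an extra self-map of $Y_d$, which forces the diagonal to decompose. The use of unramified classes of degree three goes back to \cite{CTO}, and Benoist and Pirutka \cite{BP} have applied unramified cohomology to geometrically rational threefolds over real closed fields. That reflections obstruct linearizability, because they fix a K3 surface, is shown in \cite{CTZ}.

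\section{Strategy} \label{sec:strategy}

All base fields have characteristic zero. Let $Y/k$ be smooth, projective, and geometrically integral, with a rational point. Let $K = k(Y)$ and let $\eta \in Y(K)$ be the generic point. Call a class in $\CH_0(Y_K)$ \emph{constant} if it comes from $\CH_0(Y)$. For example, a point defined over a subfield $k(t) \subset K$ has constant class, since it lies on the image of a morphism $\PP^1_k \rightarrow Y$.

Composition of correspondences makes $\CH_0(Y_K)$ into a ring \cite{KS}, in which the constant classes form a two-sided ideal. Let $\Lambda(Y)$ be the quotient ring. A dominant rational self-map $\psi$ of $Y$ defines the element $\psi(\eta)$ of $\Lambda(Y)$, compatibly with composition. The \emph{torsion order} $\tau(Y)$ is the additive order of the identity element $\eta$. It depends only on $K/k$, so we also use the notation for singular or open models. We need the following standard properties; see \cite[\S1]{CL}, \cite{Kahn}, \cite[\S1]{CTP}, and \cite[\S7]{Sch}.
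\begin{enumerate}
\item[(a)] If $Y$ is stably or retract rational, then $\tau(Y) = 1$. The degree of any rational cover is divisible by $\tau(Y)$.
\item[(b)] For an extension $L/k$, the integer $\tau(Y_L)$ divides $\tau(Y)$. If $L/k$ is finite, then $\tau(Y)$ divides $[L:k]\,\tau(Y_L)$.
\item[(c)] The integer $\tau(Y)$ kills the degree zero part of $\CH_0(Y_L)$ for every $L$. It also kills the cokernel of $H^i(k,\Z/2) \rightarrow H^i_{\nr}(K/k,\Z/2)$.
\end{enumerate}
By (b), lower bounds can be proved over any convenient extension, and upper bounds can be proved one Sylow subgroup at a time. Our upper bounds will mostly come from the next lemma.

\begin{lemma} \label{lemma:quotient}
Let $N$ be a finite group scheme over $k$ acting generically freely on a birational model of $Y$, with rational quotient.
\begin{enumerate}
\item If $N$ is constant, then $\sum_{\gamma \in N} \gamma = 0$ in $\Lambda(Y)$.
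\item If $\tau(Y_{k(x)}) = 1$ for every closed point $x \ne 1$ of $N$, then $\tau(Y) = 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbit $N \cdot \eta$ is the pullback of a $K$-point of the rational quotient, so its class is constant. This gives (1). The orbit is the sum of $\eta$ and, for each closed point $x \neq 1$, the pushforward of a $K \otimes_k k(x)$-point of $Y_{k(x)}$. Under the hypothesis of (2), these latter terms are constant by (c), and hence so is $\eta$.
\end{proof}

\subsection{The Burkhardt quartic} \label{sec:burkhardt}
Fix a primitive cube root of unity $\omega$. Over $\Q$, the variety $\AA_2(3)$ is birational to the quartic $B \subset \PP^4$ defined by
$$F = y_0(y_0^3 + y_1^3 + y_2^3 + y_3^3 + y_4^3) + 3 y_1 y_2 y_3 y_4.$$
We refer to \cite{BN} for its geometry. The group $G$ acts linearly over $E$. The singular points of $B$ are $45$ nodes, all defined over $E$. There are $40$ Jacobi planes on $B$, indexed equivariantly by the lines in $\F_3^4$, and planes indexed by orthogonal lines lie in a common hyperplane \cite[Prop.~2.6]{BN}.

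The group $G$ contains the group $S_4$ of permutations of $y_1,\ldots,y_4$, as well as
$$N = \{ \diag(1,\zeta_1,\zeta_2,\zeta_3,\zeta_4) : \zeta_i^3 = 1, \ \zeta_1\zeta_2\zeta_3\zeta_4 = 1 \}.$$
We locate a few of their subgroups in the table of \cite{CC}. The two classes of involutions in $G$ have sizes $45$ and $270$. The transposition $(12)$ is a unitary reflection, and so is determined by its center $(0:1:-1:0:0)$, which is a node. It therefore generates $H_2$. The element $(12)(34)$ has eigenspaces of different dimensions from those of $(12)$, so it generates $H_3$. A Sylow $2$-subgroup of $S_4$ is dihedral and contains reflections, but its central involution is not one. This identifies it with $H_{34}$, and its two transitive subgroups of order $4$ with $H_{12}$ and $H_{13}$. Finally,
$$\theta = \diag(1,\omega,\omega,\omega^2,\omega^2)$$
generates $H_5$. Indeed, $\langle \theta,(12),(34) \rangle \simeq C_6 \times C_2$, the only such subgroup is $H_{38}$, and $H_{38}$ contains $H_5$.

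The Jacobi planes
$$\Pi: y_0 = y_4 = 0, \qquad \Pi': y_0 + y_3 = y_1 + y_2 + y_4 = 0$$
meet in a single point. A hyperplane through $\Pi$ and a hyperplane through $\Pi'$ cut out on $B$ a line in $\Pi$, a line in $\Pi'$, and a residual conic. This makes $B$ birational to a conic bundle over $\PP^1 \times \PP^1$. Set $y_0 = 1$ and
\begin{equation} \label{eq:coords}
u = y_4, \quad \lambda = 1 + y_3, \quad v = (y_1+y_2+y_4)/\lambda, \quad \delta = y_1 - y_2.
\end{equation}
Let $B_d$ be the twist of $B$ by $(12)$ and the character of $k(\sqrt{d})$. It is obtained by replacing $\delta^2$ with $d\delta^2$. By \S\ref{sec:identities}, the conics on $B_d$ are
\begin{equation} \label{eq:conic}
3d(u-v)\delta^2 = a\lambda^2 - 6b\lambda + 3c,
\end{equation}
where $a = v^3 + 3uv^2 + 4$, $b = uv(u+v) + 2$, and $c = u^3 + 3u^2v + 4$ satisfy
\begin{equation} \label{eq:disc}
ac - 3b^2 = 4(u^3+1)(v^3+1).
\end{equation}
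For $d = 1$ there is a rational section over $E$, given by the plane $y_0 + y_1 = y_2 + \omega y_3 + \omega^2 y_4 = 0$. On this plane, $\lambda = ((1-\omega^2)u + \omega - 1)/(v + \omega)$.

\begin{lemma} \label{lemma:model}
Over any field $k \supset E$, the twist $B_d$ is birational to the variety $Y_d$ of \eqref{eq:Y}.
\end{lemma}

\begin{proof}
Put $f = (u^3+1)(v^3+1)$. Completing the square in \eqref{eq:conic} gives
$$(a\lambda - 3b)^2 + 12 f = 3d(u-v)a\,\delta^2.$$
Since $-12$ is a square, the Brauer class of this conic over $k(u,v)$ is $(3d(u-v)a, f)$. The section shows that the class vanishes for $d = 1$, so in general it equals $(d,f)$. Conics with the same class are isomorphic, and it remains to change the signs of $u$ and $v$.
\end{proof}

From now on we write $g(u) = u^3 - 1$.

\subsection{Picard group} \label{sec:pic}
Let $M$ be the geometric Picard group of the Igusa compactification of $\AA_2(3)$. We use three facts from \cite[\S2.1, \S3]{CC}. First, $G_{kE}$ acts on the Picard group of the twist through the action of $H$ on $M$. Second, the character of $M$ is a permutation character minus $\chi_{24}$, the irreducible character of degree $24$. Third, $H^1(H_6,M) = \Z/3$ and $H^1(H_{10},M^{\vee}) = (\Z/2)^2$.

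The first two cases of the following lemma are essentially in \cite{CC}. In the quaternion case, all the cohomology groups considered there vanish.

\begin{lemma} \label{lemma:pic}
If $H$ contains $H_6$, then $3$ divides $\tau(\rhobar)$. If $H$ contains $H_{10}$ or a quaternion group of order $8$, then $2$ divides $\tau(\rhobar)$.
\end{lemma}

\begin{proof}
By (b), we may assume that $E \subset k$ and that $H$ is the subgroup in question. Let $Y$ be the compactified twist and let $\tau = \tau(Y)$. Then $\tau \Delta_Y$ is rationally equivalent to $Y \times z + Z$, with $z$ a zero-cycle and $Z$ supported on $D \times Y$ for some divisor $D$. The first term acts on $M$ by zero. The second acts through the free abelian group on the geometric components of $D$. Taking invariants under the kernel of $G_k \rightarrow H$, we see that multiplication by $\tau$ on $M$ factors through a permutation $H$-module. In particular, $\tau$ kills $H^1(H,M)$ and $H^1(H,M^{\vee})$, which deals with $H_6$ and $H_{10}$.

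There is one class of quaternion subgroups of order $8$, namely $H_{26}$. Write $\F_3^4 = V_1 \perp V_2$ as a sum of symplectic planes. We may take $H \subset \SL(V_2)$, with central involution $\sigma$. A transvection $t \in \SL(V_1)$ commutes with $H$.

Let $\mathcal{O} = \Z_2[\omega]$. For a $\Z[H \times \langle t \rangle]$-lattice $W$ with character $\chi$, let $W_{\omega}$ be the $\omega$-eigenspace of $t$ on $W \otimes \mathcal{O}$. It is a direct summand. The two-dimensional irreducible representation of $H$ occurs in its character with multiplicity
$$m(\chi) = \frac{\chi(1) - \chi(t) - \chi(\sigma) + \chi(\sigma t)}{12}.$$
Suppose that $W \otimes \mathcal{O}$ is a direct summand of a permutation $\mathcal{O}[H]$-lattice. Transitive permutation $\mathcal{O}$-lattices for a $2$-group are indecomposable, so $W_{\omega}$ is a permutation lattice by the Krull--Schmidt theorem. Every non-trivial subgroup of $H$ contains $\sigma$. Hence only free orbits contribute to $m(\chi)$, and each contributes $2$. It follows that $m(\chi)$ is even.

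This applies to permutation characters of $G$. If $\tau$ were odd, it would also apply to $M$, and $m(\chi_{24})$ would be even. But the values of $\chi_{24}$ at $1$, $t$, $\sigma$, $\sigma t$ are $24$, $6$, $8$, $2$ (see \S\ref{sec:character}), so $m(\chi_{24}) = 1$.
\end{proof}

\subsection{A cohomological obstruction in degree three}

\begin{lemma} \label{lemma:H3}
Let $k$ be a henselian discretely valued field of characteristic zero with uniformizer $\pi$ and residue field $\Fbar_p$, where $p \equiv 1 \bmod 3$. Then the symbol
$$\xi = (\pi, u-1, v-1) \in H^3(k(Y_{\pi}),\Z/2)$$
is unramified over $k$ and non-zero. In particular, $\tau(Y_{\pi})$ is even.
\end{lemma}

\begin{proof}
Units of $k$ are squares. This applies to $-1$, $3$, and $\omega^{\pm 1} - 1$. The equation of $Y_{\pi}$ gives the relation $(\pi,g(u)) = (\pi,g(v))$.

Let $\nu$ be a discrete valuation of $k(Y_{\pi})$ which is trivial on $k$, and work in the completion at $\nu$. If $g(u)$ is a unit, then so is $u-1$. Otherwise, either $u$ reduces to $\omega^{\pm 1}$, and $u - 1$ is a square, or $u$ reduces to $1$ or $\infty$, and $u-1$ is $g(u)$ times a square. The same holds for $v$.

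If $g(u)$ and $g(v)$ are both units, then $\xi$ is a symbol of units and has no residue. By symmetry, we may therefore assume that $g(u)$ is not a unit. Then $\xi$ is either zero or
$$(\pi,g(u),v-1) = (\pi,g(v),v-1).$$
If $g(v)$ is a unit, this is again a symbol of units. If not, it is either zero or $(\pi,g(v),g(v)) = (\pi,-1,g(v)) = 0$. Thus $\xi$ is unramified.

Let $C/\Fbar_p$ be the elliptic curve $w^2 = g(u)$. The Gauss valuation of $k(u,v,y)$ is unramified in $k(Y_{\pi})$, where its residue field is
$$\Fbar_p\big(u,v,y,\sqrt{g(u)g(v)}\big) \subset \Fbar_p(C \times C)(y).$$
The residue of $\xi$ at this valuation is $(u-1,v-1)$. The square root of $u-1$ defines a connected \'etale double cover of $C$, and so a non-zero class $e \in H^1(C,\Z/2)$. Suppose that $\xi = 0$. The Brauer group of $C \times C$ injects into that of $\Fbar_p(C \times C)(y)$, so the Kummer sequence shows that
$$e \otimes e \in H^1(C,\Z/2) \otimes H^1(C,\Z/2) \subset H^2(C \times C,\Z/2)$$
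is the class of a divisor. As a correspondence, this divisor acts on $H^1(C,\Z/2)$ with rank one, and it does so through an element of $\End(C)$. But $C$ is ordinary because $p \equiv 1 \bmod 3$, so $\End(C) = \Z[\omega]$. Since $\Z[\omega]/2$ is a field, every endomorphism acts with rank zero or two. Hence $\xi \ne 0$.

The last assertion follows from (c), because $H^3(k,\Z/2) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Suppose that (R) holds, and let $\sigma$ be a reflection in the image of $I_{\mathfrak{p}}$. The preimage of $\langle \sigma \rangle$ in $I_{\mathfrak{p}}$ cuts out a finite extension $L$ of the maximal unramified extension of $k_{\mathfrak{p}}$. The only quadratic extension of $L$ is $L(\sqrt{\pi})$, where $\pi$ is a uniformizer. So $\AA_2(\rhobar)$ is birational over $L$ to $B_{\pi}$, and hence to $Y_{\pi}$. By Lemma~\ref{lemma:H3} and (b), $\tau(\rhobar)$ is even. In the quaternion case, it is even by Lemma~\ref{lemma:pic}. If $H$ also contains $H_6$, then $6$ divides $\tau(\rhobar)$. The theorem now follows from (a) and the existence of a cover of degree $6$.
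\end{proof}

\subsection{Cases where the diagonal decomposes}
Over an algebraically closed field, the groups in the next lemma are known to act linearizably \cite[Theorem~3]{CTZ}. We need a statement over $E$, and give a direct proof.

\begin{lemma} \label{lemma:sylow}
If $E \subset k$ and $H = H_n$ with $n \in \{1,3,4,5,12,13,24\}$, then $\tau(\rhobar) = 1$.
\end{lemma}

\begin{proof}
Let $X$ be the twist of $B$. It is unirational, so its rational points are dense.

\emph{The cases $n = 1,4,24$.} As explained in \cite[\S2.3]{CC}, the parametrization of $B$ by $\PP^3$ is equivariant for $H_{24}$ \cite[Remark~4.3]{BN}. So $X$ is birational to a Brauer--Severi variety with a point, and is rational.

\emph{The case $n = 5$.} Write $s = y_1+y_2$, $s' = y_3+y_4$, $\delta' = y_3-y_4$, and
\begin{gather*}
Q_1 = y_1^2 - y_1y_2 + y_2^2 - s'y_0, \qquad Q_2 = y_3^2 - y_3y_4 + y_4^2 - sy_0, \\
Q_3, \, Q_4 = y_0^2 + \tfrac{1}{2}\big(ss' \pm \sqrt{-3}\,\delta\delta'\big).
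\end{gather*}
Then $F = Q_3Q_4 - Q_1Q_2$ (see \S\ref{sec:identities}), and each $Q_i$ is an eigenvector for $\theta$. A common zero of the $Q_i$ is a singular point of $B$. As it is a node, the $dQ_i$ are independent there. So there are exactly $16$ common zeros, and $\theta$ fixes at least one.

By Bertini's theorem, the generic member of the pencil $Q_1 = tQ_3$, $Q_4 = tQ_2$ on $B$ is smooth. Since $\theta$ multiplies $t$ by a scalar, the pencil descends to a pencil on $X$ with base $\PP^1$. Its generic member is a smooth intersection of two quadrics in $\PP^4$, with a rational point $O$ coming from the fixed node. The torsion order of such a surface divides $2! \cdot 2!$, by Roitman's bound for Fano complete intersections (see \cite{CL}). So $4(\eta - O) = 0$. As the class of $O$ is constant, $\tau(X)$ divides $4$. It also divides $3$, because $X$ is rational over a cubic extension.

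\emph{The case $n = 3$.} The planes $\Pi$ and $\Pi'$ span $\PP^4$, so they correspond to non-orthogonal lines in $\F_3^4$. These lines are exchanged by an element of $\Sp_4(\F_3)$ with square $-1$, whose image we may take as the generator of $H$. Let $L = k(\sqrt{d})$ be the corresponding extension. The conic bundle of \S\ref{sec:burkhardt} descends to a conic bundle on $X$, whose base is the Weil restriction $R_{L/k}\PP^1$. It has a section over $L$, so its generic fiber is $x^2 - dy^2 = h$ for some function $h$ on the affine plane $R_{L/k}\mathbf{A}^1$.

By \eqref{eq:conic} and \eqref{eq:disc}, the discriminant over $L$ consists of the diagonal and some fibers of the two projections, each defined over $L$. Galois conjugation exchanges the two projections. So the only component of the discriminant over $k$ which stays irreducible over $L$ is the diagonal. On the affine plane, it has an equation $\ell$ of degree at most two. Along any other prime divisor which stays irreducible over $L$, the residue of $(d,h)$ vanishes, so $h$ has even order. The equation of a prime divisor which splits over $L$ is a constant times a norm. Modulo norms, $h$ is therefore a constant or a constant times $\ell$. Thus $X$ is birational to a quadric with dense rational points, and is rational.

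\emph{The cases $n = 12, 13$.} Here $H$ is a transitive subgroup of $S_4$ of order $4$. It normalizes $N$, so a twist of $N$ acts on $X$. No element of $N$ other than $1$ is fixed by $H$. Over the residue field of a closed point $x \ne 1$ of the twist of $N$, the image is therefore $H_1$ or $H_3$, and $X$ is rational. By \S\ref{sec:identities}, the quotient $B/N$ is $S_4$-equivariantly birational to the quadric
\begin{equation} \label{eq:quadric}
1 - \sum_i w_i + \sum_{i<j} w_iw_j = 0
\end{equation}
in $\mathbf{A}^4$. So the quotient of $X$ is birational to a quadric with dense rational points, and Lemma~\ref{lemma:quotient}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:torsion}]
The ``if'' statements follow from Lemma~\ref{lemma:pic} and the proof of Theorem~\ref{theorem:main}. For the converses, (b) allows us to assume that $E \subset k$ and to replace $H$ by a Sylow subgroup. The lists of maximal subgroups in \cite[\S3]{CC} show that a $3$-group not containing $H_6$ is one of $H_1$, $H_4$, $H_5$, $H_{24}$. They also show that a $2$-group containing neither $H_2$ nor $H_{10}$ is one of $H_1$, $H_3$, $H_{12}$, $H_{13}$. Now apply Lemma~\ref{lemma:sylow}. The $14$ classes are read off from the same lists.
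\end{proof}

\subsection{Supersingular primes}
We first recall the description of zero-cycles on a Ch\^atelet surface, due to Bloch \cite{Bloch} and Colliot-Th\'el\`ene--Sansuc \cite{CTS}, together with its proof. Let $K \supset E$ be a field, let $d, w \in K^{\times}$, and let $S \rightarrow \PP^1$ be a smooth projective conic bundle model of $x^2 - dy^2 = w\, g(u)$. Let $z = \sum n_P P$ be a cycle of degree zero made of $K$-points with $g(u(P)) \ne 0, \infty$. For $j = 0,1,2$, put
$$\iota_j(z) = \prod_P (u(P) - \omega^j)^{n_P} \in K^{\times}/N K(\sqrt{d})^{\times}.$$
We write this group additively. It is killed by $2$, and $\iota_0 + \iota_1 + \iota_2 = 0$.

\begin{lemma} \label{lemma:chatelet}
If all $\iota_j(z)$ vanish, then $z = 0$ in $\CH_0(S)$.
\end{lemma}

\begin{proof}
Let $h = \prod (u - u(P))^{n_P}$. The symbol $(d, wg, h) \in H^3(K(u),\Z/2)$ has no residue at $u(P)$, since the fiber there has a point. It has no residue at $\omega^j$, since $\iota_j(z) = 0$. So it is constant, and it is zero because $h$ is a square in $K((1/u))$. By \cite[Theorem~12.2]{MS}, $h$ is a reduced norm from the quaternion algebra $(d,wg)$. It is therefore the norm of a function $h'$ on a curve which is finite over $\PP^1$ and maps to $S$ over $\PP^1$. The difference between $z$ and the image of $\mathrm{div}(h')$ pushes forward to the zero divisor on $\PP^1$. So it is a sum of cycles of degree zero on fibers. The fibers are conics, on which such cycles are trivial.
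\end{proof}

\begin{lemma} \label{lemma:selfmap}
Let $k \supset E$ be a field and let $d \in k^{\times}$ be a non-square. Suppose that there is a non-constant $\phi \in k(u)$ such that, modulo norms from $k(\sqrt{d})(u)$, the triple $(\phi - 1, \phi - \omega, \phi - \omega^2)$ is equal to
$$(g(u), \, u-1, \, u-1) \qquad \text{or} \qquad (u-1, \, u-\omega^2, \, u-\omega).$$
Then $\tau(Y_d) = 1$.
\end{lemma}

\begin{proof}
Let $\Lambda = \Lambda(Y_d)$. Since $Y_d$ is rational over $k(\sqrt{d})$, we have $2 = 0$ in $\Lambda$. Let $\alpha$ and $\beta$ be the automorphisms $u \mapsto \omega u$ and $v \mapsto \omega v$. With $U = u^3$ and $t = v/u$, the quotients by $\alpha$ and by $\alpha\beta$ are
$$x^2 - dy^2 = (U-1)g(v) \qquad \text{and} \qquad x^2 - dy^2 = (U-1)(t^3U - 1).$$
The first is linear in $U$, and the second is a smooth quadric over $k(t)$ with a point. Both are rational, as is the quotient by $\beta$. Lemma~\ref{lemma:quotient}(1) gives $\alpha^2 = 1 + \alpha$, $\beta^2 = 1 + \beta$, and
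$$0 = 1 + \alpha\beta + (1+\alpha)(1+\beta) = \alpha + \beta.$$

By hypothesis, $g(\phi(u))/g(u)$ is the norm of some $n(u) \in k(\sqrt{d})(u)$. So
$$\Phi: (u, \, v, \, x + y\sqrt{d}) \mapsto (\phi(u), \, v, \, n(u)(x + y\sqrt{d}))$$
is a dominant self-map of $Y_d$. It commutes with $\beta$, and hence
\begin{equation} \label{eq:commute}
\Phi\alpha + \alpha\Phi = 0 \quad \text{in } \Lambda.
\end{equation}

Now let $K = k(Y_d)$, and let $S/K$ be the base change along $k(v) \subset K$ of the generic fiber of $v$. It is a Ch\^atelet surface with $w = g(v)$, and $\Phi$ and $\alpha$ act on it. It contains $\eta$, as well as the $k(v)$-point $O$ given by $(u,x,y) = (v,g(v),0)$. The images of $\eta$ and $O$ under words in $\Phi$ and $\alpha$ are all defined, since their $u$-coordinates are transcendental over $k$. On the invariants $(\iota_0,\iota_1,\iota_2)$ of cycles of degree zero made of such points, $\alpha$ and $\Phi$ act by
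$$\alpha: (\iota_2,\iota_0,\iota_1), \qquad \Phi: (0,\iota_0,\iota_0) \ \text{ or } \ (\iota_0,\iota_2,\iota_1),$$
according to the two cases of the hypothesis. In either case, $\Phi\alpha + \alpha\Phi$ acts by $(\iota_0,\iota_2,\iota_1)$, so its square acts as the identity.

Let $\Theta = (\Phi\alpha + \alpha\Phi)^2 - 1$, viewed as a formal sum of maps. By Lemma~\ref{lemma:chatelet}, $\Theta(\eta)$ is rationally equivalent to $\Theta(O)$ on $S$, and therefore on a smooth projective model of $Y_d$ over $K$. The cycle $\Theta(O)$ is made of $k(v)$-points, so its class is constant. Thus $(\Phi\alpha + \alpha\Phi)^2 = 1$ in $\Lambda$. Comparing with \eqref{eq:commute} gives $\Lambda = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:family}]
The representation $\rhobar_d$ is the twist of $(\Z/3)^2 \oplus \mu_3^2$ by $\chi_d$ and a non-central involution in its symplectic automorphism group $\GL_2(\F_3)$. These involutions are all conjugate, and they give six reflections of $B$ defined over $\Q$. The quartic $B$ has seven rational nodes \cite[\S5]{BN}, six of which are the centers of the transpositions. So one of our reflections is a transposition, and $\AA_2(\rhobar_d)$ is birational to $B_d$ over $\Q$.

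(1) The locus $\lambda = 0$ in \eqref{eq:conic} is the bisection $d(u-v)\delta^2 = u^3 + 3u^2v + 4$. It is rational, because its equation is linear in $v$. Base change to this bisection gives a rational cover of degree $2$. On the other hand, (R) holds, so $\tau(\rhobar_d)$ is even.

(2) Over $E$, take
$$\phi(u) = 1 - \frac{u^2+u+1}{2(u-1)}, \qquad \text{so that} \qquad \phi - \omega^j = -\frac{u^2 + (2\omega^j - 1)u + 3 - 2\omega^j}{2(u-1)}.$$
For $j = 1,2$, the numerator has discriminant $-15 = 5(\sqrt{-3})^2$, so it is a norm from $E(\sqrt{5})(u)$. Also, $-2 = \omega^2 + \omega - 1$ is the norm of $\omega + (1+\sqrt{5})/2$. So $\phi$ is of the first type in Lemma~\ref{lemma:selfmap}, and $B_5$ has torsion order $1$ over $E$.

The subgroup scheme $N' \simeq \mu_3^2$ of $N$ defined by $\zeta_1 = \zeta_2$ commutes with $(12)$, so it acts on $B_5$ over $\Q$. Its non-trivial closed points have residue field $E$, and $B_5/N'$ is rational by \S\ref{sec:identities}. Lemma~\ref{lemma:quotient}(2) gives $\tau(\rhobar_5) = 1$.

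(3) Let $k$ be the maximal unramified extension of $\Q_p$, with ring of integers $\mathcal{O}$. The curve $C: w^2 = g(u)$ over $\F_p$ is supersingular, and its Frobenius $\mathrm{Fr}$ has trace zero. The endomorphism $\mathrm{Fr} + 2$ is separable of odd degree $n = p+4$. On $C[2]$ it agrees with $\mathrm{Fr}$, so it sends $(\omega^{-j},0)$ to $(\omega^j,0)$. It therefore acts on the $u$-line by $\overline{P}/\overline{Q}$, where $\deg \overline{P} = n$, $\deg \overline{Q} = n-1$, and
$$\overline{Q} = R_{\infty}^2, \qquad \overline{P} - \omega^j \overline{Q} = (u - \omega^{-j}) R_j^2 \quad (j = 0,1,2).$$
Here $R_{\infty}$ and the $R_j$ are separable polynomials over $\Fbar_p$ which are prime to $g$.

By interpolation, we can choose lifts $P, Q \in \mathcal{O}[u]$ of the same degrees such that $P - \omega^j Q$ vanishes at $\omega^{-j}$ for each $j$. This property is preserved on replacing $(P,Q)$ by $(P + p\,r g, \, Q + p\,r' g)$ with $r, r' \in \mathcal{O}$. Fix a lift to $\mathcal{O}$ of each root of $R_{\infty}$ and of the $R_j$. At these lifts $g$ is a unit. So, for $r$ and $r'$ with general reductions, $Q$ has valuation exactly one at the lifted roots of $R_{\infty}$, and $P - \omega^jQ$ has valuation exactly one at those of $R_j$.

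By Hensel's lemma, each of $Q$ and $(P - \omega^jQ)/(u - \omega^{-j})$ is now a unit times a product of translates of monic Eisenstein quadratics. Units are squares. The quadratics split over $k(\sqrt{p})$, the only quadratic extension of $k$, and so they are norms. Hence $\phi = P/Q$ is of the second type in Lemma~\ref{lemma:selfmap}, with $d = p$.
\end{proof}

\section{Computation}

Apart from the table of \cite{CC}, all the calculations we have used can be done by hand. We collect them here.

\subsection{Identities} \label{sec:identities}
Set $y_0 = 1$. In terms of $s = y_1 + y_2$ and $\delta$, the equation of $B_d$ is
\begin{equation} \label{eq:Bd}
4(1 + y_3^3 + y_4^3) + s^2(s + 3y_3y_4) = 3d\delta^2(y_3y_4 - s).
\end{equation}
Substitute $y_4 = u$, $y_3 = \lambda - 1$, and $s = v\lambda - u$, as in \eqref{eq:coords}. The left side becomes $\lambda(a\lambda^2 - 6b\lambda + 3c)$, while $y_3y_4 - s = \lambda(u-v)$. This gives \eqref{eq:conic}. Equation \eqref{eq:disc} is the difference of
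\begin{align*}
ac &= u^2v^2(3u^2 + 10uv + 3v^2) + 4(u+v)^3 + 16, \\
3b^2 &= 3u^2v^2(u+v)^2 + 12uv(u+v) + 12.
\end{align*}

Next put $q = Q_1 + s'$ and $q' = Q_2 + s$. Then $3\delta^2 = 4q - s^2$, $3\delta'^2 = 4q' - s'^2$, and
$$3F = 3 + 3sq + 3s'q' + (s^2 - q)(s'^2 - q').$$
Expanding gives $4F = (ss' + 2)^2 + 3\delta^2\delta'^2 - 4(q - s')(q' - s)$, which says that $F = Q_3Q_4 - Q_1Q_2$.

The $N$-invariant functions are generated by the $y_i^3$ and $m = y_1y_2y_3y_4$. They are also generated by the $z_i = y_i^3/m$, since $z_1z_2z_3z_4 = 1/m$. Dividing $F$ by $m$ gives
$$z_1z_2z_3z_4 + z_1 + z_2 + z_3 + z_4 + 3 = 0,$$
and the substitution $z_i = -1 + 1/w_i$ turns this into \eqref{eq:quadric}.

Similarly, put $m' = s^2y_3y_4$. The $N'$-invariant functions are generated by $r = \delta/s$, $z = s^3/m'$, $z_3 = y_3^3/m'$, and $z_4 = y_4^3/m'$, since $z^2z_3z_4 = 1/m'$. Dividing \eqref{eq:Bd} by $m'$ gives
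$$4z^2z_3z_4 + 4z_3 + 4z_4 + (1 + 3dr^2)z + 3(1 - dr^2) = 0.$$
This is linear in $z_3$, so $B_d/N'$ is rational over $\Q$.

\subsection{Character values} \label{sec:character}
The orthogonality graph on $\PP^3(\F_3)$ is strongly regular with parameters $(40,12,2,4)$. Its adjacency operator $T$ has eigenvalues $12$, $2$, $-4$ with multiplicities $1$, $24$, $15$, and the middle eigenspace affords $\chi_{24}$. Suppose that $\gamma \in G$ fixes $f$ points and sends $f'$ points to a neighbor. The trace of $\gamma(T+4)$ is then
$$4f + f' = 16 + 6\chi_{24}(\gamma).$$
For $\gamma = 1$, $t$, $\sigma$, $\sigma t$, the pair $(f,f')$ is $(40,0)$, $(13,0)$, $(8,32)$, $(5,8)$. This gives the values $24$, $6$, $8$, $2$ used in \S\ref{sec:pic}.

\subsection{Torsion orders}
The following table gives $\tau(\rhobar)$ when $E \subset k$ and $H = H_n$. The column LCM is the divisor of the degree of a rational cover found in \cite{CC}. The third column records whether we assume (R). The rows with $\tau$ even are valid without the assumption $E \subset k$.

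\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|p{8cm}|}
\hline
$\tau$ & LCM & (R) & $n$ \\
\hline
$1$ & $1$ & no & 1, 3, 4, 5, 7, 12, 13, 18, 20, 24, 25, 39, 41, 49 \\
\hline
$2$ & $1$ & no & 26, 59, 62, 63 \\
$2$ & $1$ & yes & 2, 8, 9, 15, 19, 34, 38, 40, 69 \\
$2$ & $2$ & no & 10, 11, 27--33, 35, 53--58, 60, 64, 66, 77, 80--86, 90, 96, 98, 99, 101--103, 109, 115 \\
\hline
$3$ & $3$ & no & 6, 17, 21--23, 36, 42, 46, 47, 50--52, 71, 72, 75, 78, 79, 91, 94, 106 \\
\hline
$6$ & $3$ & no & 61, 89, 104, 111 \\
$6$ & $3$ & yes & 14, 16, 37, 43--45, 48, 68, 70, 73, 74, 76, 88, 92, 93, 95, 97, 105, 112 \\
$6$ & $6$ & no & 65, 67, 87, 100, 107, 108, 110, 113, 114, 116 \\
\hline
\end{tabular}
\end{center}

\end{document}
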